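\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{wide,label=(\roman*),font=\upshape}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oka}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
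\DeclareMathOperator{\ch}{ch}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Real sections of compact hyperkähler twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The twistor space of a compact irreducible hyperkähler manifold with second Betti number at least five has real holomorphic sections other than its twistor lines. This holds in particular for every Ricci-flat K3 surface. For all known deformation types, in real dimension $4n$, some of these sections form a pseudo-hyperkähler manifold of signature $(4n-4,4)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A hyperkähler manifold $M$ of real dimension $4n$ is encoded in its twistor space, a complex manifold $Z$ with a holomorphic map $Z\to\PP^1$ and an antiholomorphic involution $\tau$. Every point of $M$ determines a $\tau$-invariant holomorphic section of $Z\to\PP^1$, its \emph{twistor line}. We call an arbitrary $\tau$-invariant holomorphic section a \emph{real section}. By the theorem of Hitchin, Karlhede, Lindström, and Roček \cite[Theorem~3.3]{HKLR}, the real sections with normal bundle $\Oka(1)^{\oplus2n}$ form a pseudo-hyperkähler manifold, and $M$ is an open part of it.

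\subsection{}
Is every real section a twistor line? Simpson asked this for the moduli spaces of Higgs bundles \cite[\S4]{Sim97}. There the answer is negative, by work of Biswas, Heller, and Röser \cite{BHR} and of Heller and Heller \cite{HH}, who obtain further real sections from harmonic maps. For the gravitational instantons of type $A_k$, further real sections can be read off from Hitchin's equation for the twistor space \cite{Hit79}. In both situations $M$ is noncompact and $Z$ has an explicit model.

In this paper we consider Simpson's question for compact $M$. Unless $M$ is flat, no such model is available, and to our knowledge the answer was not known even for K3 surfaces. As a differentiable manifold $Z$ is $M\times\PP^1$. Thus a section is a map $\PP^1\to M$ and has an area, which is zero for twistor lines.

\begin{theo}[Existence theorem]\label{main}
Let $M$ be a compact irreducible hyperkähler manifold of real dimension $4n$ with $b_2(M)\ge5$.
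\begin{enumerate}
\item The twistor space of $M$ has real sections of arbitrarily large area.
\item If $M$ is of deformation type $\mathrm{K3}$, $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$, or $\mathrm{OG10}$, these sections can be chosen so that their normal bundle is $\Oka(1)^{\oplus2n}$ and the pseudo-hyperkähler metric near them has signature $(4n-4,4)$.
\end{enumerate}
\end{theo}

There is no genericity assumption on the metric. The types listed in (ii) are all that are known. For other types the proof of (i) uses the hyperkähler SYZ theorem of the recent preprint \cite{SYZ}, which we state in \ref{syz}. Nothing that we say about the known types depends on it. We do not settle the case $b_2\le4$, of which no example is known.

\begin{coro}\label{flat}
Let $M$ be a compact connected hyperkähler manifold whose irreducible Beauville--Bogomolov factors all have $b_2\ge5$. Then every real section is a twistor line if and only if $M$ is flat.
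\end{coro}

For a K3 surface the continuous $\tau$-invariant sections fall into $2^{22}$ homotopy classes, one of which contains the twistor lines. Typically all of them contain holomorphic sections.

\begin{theo}\label{k3}
Let $M$ be a hyperkähler K3 surface. Assume that the positive three-space $\Pi\subseteq H^2(M;\RR)$ spanned by its Kähler classes lies outside a certain null set of the Grassmannian. Then every continuous $\tau$-invariant section is homotopic, through such sections, to a real section with normal bundle $\Oka(1)^{\oplus2}$.
\end{theo}

\subsection{}
The new sections cannot be found by perturbing a twistor line, since every real section close to a twistor line is again one. Instead we attach to a twistor line a rational curve lying in a fiber, together with its image under $\tau$, and we smooth the resulting chain of three curves.

\begin{theo}[Gluing theorem]\label{gluing}
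Let $M$ be a hyperkähler manifold of real dimension $4n$, let $X$ be a fiber of its twistor space, and let $\nu\colon\PP^1\to X$ be a nonconstant holomorphic map.
\begin{enumerate}
\item Assume that $\Hom(\PP^1,X)$ has dimension $2n+1$ at $\nu$. Then there is a real section whose area exceeds that of $\nu$ and whose class in $H_2(M;\ZZ/2)$, in the sense of \ref{sections}, is $\nu_*[\PP^1]$.
\item Assume that $\nu=F(\,\cdot\,,0)$ for a holomorphic immersion $F\colon\PP^1\times B\to X$, where $B\subseteq\CC^{2n-2}$ is a ball about $0$. Then the assumption of \textup{(i)} holds, and the section can be chosen with normal bundle $\Oka(1)^{\oplus2n}$ and signature $(4n-4,4)$.
\end{enumerate}
\end{theo}

\subsection{}
Smoothing a rational curve with attached tails is a technique of Kollár, Miyaoka, and Mori \cite{KMM}, and attaching conjugate tails in order to keep a field of definition goes back to Kollár \cite{Kol99}. That a deformation of a symplectic manifold removes one obstruction of a rational curve is familiar from Ran \cite{Ran95} and, for twistor families, from Bryan and Leung \cite{BL00}.

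Two points require more. In (i) the chain may be obstructed, so that we must find real solutions of singular equations. Here we use that $\tau$ exchanges the obstruction spaces of the two tails, which permits a degree argument. In (ii) the metric near the chain depends on a quadratic differential on $\PP^1$ that we do not compute. For topological reasons it has a zero, and this is where we attach the twistor line.

\subsection{Outline of the paper}
Section~\ref{conventions} fixes the notation and lists the results that we quote. In Section~\ref{curves} we find suitable rational curves on the fibers of a given twistor family. Section~\ref{proofs} derives \ref{main}, \ref{flat}, and \ref{k3} from the gluing theorem, whose two parts are proved in Sections~\ref{smoothing} and~\ref{signature}.

\section{Conventions and notation}\label{conventions}

\subsection{}\label{twistor}
Let $(M,g,I,J,K)$ be a hyperkähler manifold. We write $\omega$ for the Kähler form and $\sigma$ for the holomorphic symplectic form of $(M,I)$. We choose the coordinate $t$ on $\PP^1$ so that the fiber $Z_t$ of $Z=M\times\PP^1$ has the holomorphic symplectic form
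\begin{equation}\label{sigma}
\sigma_t=\sigma+2it\omega+t^2\bar\sigma .
\end{equation}
These forms constitute a holomorphic section of $\Omega^2_{Z/\PP^1}\otimes\Oka(2)$, and $\tau(x,t)=(x,-1/\bar t)$. By rotating $(I,J,K)$ we can move any given fiber to $t=0$. The twistor line $\ell_x=\{x\}\times\PP^1$ has normal bundle $\Oka(1)^{\oplus2n}$. See \cite[\S3(F)]{HKLR}.

\subsection{}\label{sections}
A continuous section $t\mapsto(s(t),t)$ is $\tau$-invariant precisely when $s$ factors through $\RR\PP^2$. Its \emph{class} is the image of $[\RR\PP^2]$ in $H_2(M;\ZZ/2)$. When $M$ is simply connected, obstruction theory shows that the class identifies the set of homotopy classes of such sections with $\pi_2(M)/2=H_2(M;\ZZ/2)$.

The normal bundle $N$ of a holomorphic section has degree $2n$, because $\sigma_t$ is nondegenerate. If the section is real and $N\cong\Oka(1)^{\oplus2n}$, the nearby real sections form a manifold whose tangent space is the real part of $H^0(N)$. Evaluating $\sigma_t$ on this space gives a quadratic polynomial in $t$. Its coefficients are, as in \eqref{sigma}, the Kähler forms of the pseudo-hyperkähler metric. We call the signature of this metric the \emph{signature} of the section. Twistor lines have signature $(4n,0)$.

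\subsection{}\label{deformations}
Let $\cC\to S$ be a flat proper family of reduced curves over a complex manifold, and let $\cY\to\cC$ be a holomorphic submersion. The sections of $\cY$ over the fibers of $\cC\to S$ form a complex space over $S$ \cite{Dou66,Pou69}. Near a section $s$ over $b\in S$, this space is the zero set of a holomorphic germ
\[
S\times H^0(s^*T_{\cY/\cC})\to H^1(s^*T_{\cY/\cC})
\]
at $(b,0)$, whose derivative along $S$ is the obstruction to extending $s$ to first order. In particular, for a complex manifold $Y$, the space $\Hom(\PP^1,Y)$ has dimension at least $\chi(\nu^*T_Y)$ at $\nu$.

\subsection{}\label{periods}
A compact hyperkähler manifold $M$ is \emph{irreducible} if it is simply connected with holonomy $\Sp(n)$. The fibers $Z_t$ are then irreducible holomorphic symplectic (\emph{ihs}) manifolds. Let $q$ be the Beauville--Bogomolov form on $\Lambda=H^2(M;\ZZ)$, let $D$ be the period domain of oriented positive planes in $\Lambda_\RR$, and let $\fM$ be the connected component of the moduli space of marked ihs manifolds that contains the $Z_t$. For $0\ne\delta\in\Lambda_\QQ$ we write $D_\delta\subseteq D$ for the smooth hypersurface of planes orthogonal to $\delta$.

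The period map $\fM\to D$ is a surjective local biholomorphism \cite{Bea83,Huy99}. Members of $\fM$ with the same period are bimeromorphic, and the stabilizer $\Mon\subseteq\mathrm O(\Lambda)$ of $\fM$ has finite index \cite{Ver13}.

\subsection{}\label{facts}
We use the following facts about an ihs manifold $X$ of dimension $2n$.
\begin{enumerate}
\item On $H^{1,1}(X)$ the form $q(\alpha,\beta)$ is a positive multiple of $\int\alpha\beta(\sigma\bar\sigma)^{n-1}$. Hence $q(E,E')\ge0$ for distinct prime divisors $E$ and $E'$. Moreover $\int c_2(X)\alpha^{2n-2}$ is a positive multiple of $q(\alpha)^{n-1}$ \cite[\S1]{Huy99}.
\item $X$ is projective if it has a line bundle $L$ with $q(L)>0$ \cite{Huy99}. If $X$ contains no rational curve, its Kähler cone is the whole positive cone \cite{Huy03}.
\item A prime divisor $E$ with $q(E)<0$ is called \emph{exceptional}. Such a divisor is uniruled \cite[\S4]{Bou04}. If $X$ is projective, $E$ deforms along all small deformations of $X$ on which its class stays of type $(1,1)$ \cite[\S5]{Mar13}.
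\item If $\nu\colon\PP^1\to X$ is the normalization of a rational curve of least area for some Kähler metric, then $\Hom(\PP^1,X)$ has dimension $2n+1$ at $\nu$. In other words, the curve moves in exactly $2n-2$ parameters \cite[\S4]{AV15}.
\end{enumerate}

\subsection{}\label{syz}
The SYZ theorem \cite{SYZ} states that a nef line bundle $L$ on an ihs manifold with $c_1(L)\ne0$ and $q(L)=0$ is semiample. It enters only in Proposition~\ref{some curve}.

\section{Rational curves on twistor fibers}\label{curves}

\subsection{Overview}
Throughout this section $M$ is compact and irreducible with $b_2\ge5$. We first find a rational curve on some member of $\fM$. We then move it to the twistor family of $M$ along a hypersurface of the period domain. Last we show that exceptional divisors supply the immersions needed in \ref{gluing}\,(ii).

Each of the known deformation types has a projective member with an exceptional divisor: a $(-2)$-curve, the exceptional divisor of a Hilbert--Chow morphism, or that of O'Grady's resolution. For these types the next proposition is therefore clear.

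\begin{prop}\label{some curve}
Some member of $\fM$ contains a rational curve.
\end{prop}
\begin{proof}
By Meyer's theorem $\Lambda$ has a nonzero isotropic vector, which we include in a sublattice of signature $(1,1)$. Let $X\in\fM$ have period orthogonal to this sublattice, and suppose that $X$ contains no rational curve. By \ref{facts}\,(ii), $X$ is projective and carries a nef isotropic line bundle $L$ with $c_1(L)\neq0$. By \ref{syz} and Matsushita's theorem \cite{Mat99}, $L$ defines a fibration of $X$ over a normal projective $n$-fold whose general fiber is a Lagrangian abelian variety. Intersecting $n-1$ general members of $|mL|$, for sufficiently divisible $m$, we obtain a smooth variety $S\subseteq X$ fibered over a smooth curve $C$.

Choose a Galois cover $C'\to C$, with group $G$, over which the generic fiber has a point and semistable reduction. Let $S'$ be the normalized base change. Then $S=S'/G$, and $S'$ contains no rational curve. Hence every regular model of the generic fiber maps to $S'$ by a morphism. At a place of bad reduction there is a regular projective model whose special fiber has only uniruled components \cite[Theorem~3.5]{Kue98}. One of these would be birational to a divisor of $S'$, which is impossible. So the generic fiber extends to an abelian scheme $\cA\to C'$, and we have a birational morphism $\cA\to S'$. The pullback of an ample class is nef with positive top self-intersection on every fiber of $\cA$, hence ample there. Thus $\cA\cong S'$.

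Let $a\in\cA$ lie over $c\in C'$. The stabilizer $G_a$ acts faithfully on $T_cC'$, and it is generated by reflections because $S$ is smooth. Therefore it acts trivially on the vertical tangent space at $a$. In suitable coordinates the quotient map is $(y,s)\mapsto(y,s^k)$, with $s$ a coordinate on $C'$. Consequently $\mathscr V=T_{\cA/C'}$ is a subbundle of $\gamma^*T_X$, where $\gamma\colon\cA\to X$ is the natural map. This subbundle is Lagrangian, and it is pulled back from $C'$. It follows that $\ch_2(\gamma^*T_X)=2\ch_2(\mathscr V)=0$, and so
\[
c_2(X)\cdot L^{n-1}\cdot H^{n-1}=0
\]
for an ample class $H$. By \ref{facts}\,(i), applied to $\alpha=xL+H$, this number is a positive multiple of $q(L,H)^{n-1}>0$, a contradiction.
\end{proof}

\begin{lemm}\label{spreading}
Let $\mathcal P$ be one of the properties ``contains a rational curve'' and ``contains an exceptional divisor.'' Assume that every point of a nonempty open subset of some $D_\delta$ is the period of a member of $\fM$ with $\mathcal P$. Then infinitely many fibers $Z_t$ have $\mathcal P$.
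\end{lemm}
\begin{proof}
Both properties are bimeromorphic invariants of ihs manifolds. For the first, a bimeromorphic map onto an ihs manifold without rational curves is holomorphic, and hence an isomorphism. For the second, a bimeromorphic map is an isomorphism in codimension one and preserves $q$. Thus $\mathcal P$ defines a $\Mon$-invariant subset $P\subseteq D$.

Locally $P$ is a countable union of closed analytic subsets. For rational curves this holds because the components of the relative cycle space of a family of compact Kähler manifolds are proper over the base, and the cycles with only rational components form a closed analytic subset. For exceptional divisors it follows from the semicontinuity theorem, since by \ref{facts}\,(i) the property means that some line bundle of negative square has a nonzero section. By Baire's theorem and the identity theorem, the interior of $P\cap D_\delta$ in $D_\delta$ is closed. So $P$ contains a connected component $D'$ of $D_\delta$.

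The unoriented positive planes in $\delta^\perp$ form a connected set, so each of them lies in $D'$ with one of its orientations. The periods of the $Z_t$ are the oriented planes in a positive three-space $\Pi$. Hence, for each $\gamma\in\Mon$, some $Z_t$ has its period in $\gamma D'\subseteq P$. If only finitely many $t$ arose in this way, the orbit $\Mon\cdot\,\delta$ would lie in a finite union of proper linear subspaces of $\Lambda_\CC$. By the Borel density theorem the same would hold for the orbit $\mathrm{SO}(\Lambda_\CC)\cdot\delta$. But that orbit is irreducible and spans $\Lambda_\CC$.
\end{proof}

\begin{prop}\label{many fibers}
Infinitely many fibers $Z_t$ contain a rational curve. If $M$ is of a known deformation type, infinitely many contain an exceptional divisor.
\end{prop}
\begin{proof}
The second claim follows from \ref{facts}\,(iii) and Lemma~\ref{spreading}. For the first, take $X$ as in Proposition~\ref{some curve} and $\nu\colon\PP^1\to X$ as in \ref{facts}\,(iv). Let $\delta\in\Lambda_\QQ$ be dual to $\nu_*[\PP^1]$, and let $\cX\to U\subseteq D$ be the Kuranishi family of $X$. By \ref{deformations}, $\Hom(\PP^1,\cX)$ has dimension at least $2n+\dim U$ at $\nu$. Near $\nu$ it maps to the hypersurface $U\cap D_\delta$, and the fiber through $\nu$ has dimension $2n+1$. Its image therefore contains a nonempty open subset of $D_\delta$, and Lemma~\ref{spreading} applies. This dimension count is Ran's; compare \cite[\S4]{AV15}.
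\end{proof}

For projective $X$ the next lemma also follows from Druel's contraction theorem; see \cite[\S3]{Mar13}. Twistor fibers need not be projective, so we give a direct argument.

\begin{lemm}\label{ruling}
Let $E$ be an exceptional divisor on an ihs manifold $X$ of dimension $2n$. Then there is a holomorphic immersion $\PP^1\times B\to X$, with $B\subseteq\CC^{2n-2}$ a ball.
\end{lemm}
\begin{proof}
Choose a Kähler resolution $F\colon\widetilde E\to E\subseteq X$ whose rational quotient \cite{Cam04} is a holomorphic map $\varphi\colon\widetilde E\to Y$ onto a manifold. Over a dense Zariski open subset $Y^\circ\subseteq Y$ the fibers are smooth and rationally connected, so that $F^*\sigma=\varphi^*\eta$ there for a holomorphic two-form $\eta$. The generic rank of $F^*\sigma$ is $2n-2$, and $E$ is uniruled. Hence $\dim Y=2n-2$, the form $\eta$ is generically nondegenerate, and the general fiber $\ell$ is a $\PP^1$. By \ref{facts}\,(i), $q(E)$ is a positive multiple of $(F^*E\cdot\ell)\int_{Y^\circ}(\eta\bar\eta)^{n-1}$. Thus $F^*E\cdot\ell<0$.

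The Poincaré residue defines a divisor $\Gamma$ with $F^*(K_X+E)=K_{\widetilde E}+\Gamma$. We have
\begin{equation}\label{conductor}
\Gamma\cdot\ell=F^*E\cdot\ell+2\le1.
\end{equation}
Let $H\subseteq\widetilde E$ be a prime divisor that dominates $Y$. Then $F^*\sigma^{n-1}$ does not vanish on $H$, so $F$ does not contract $H$. Near a general point of $H$ the map $F$ is therefore the normalization. The coefficient of $H$ in $\Gamma$ is the conductor exponent of the corresponding branch of a plane curve, namely of a general two-dimensional slice of $E$. This exponent is nonnegative. If $F$ fails to be immersive along $H$, the branch is singular and the exponent is at least $2$, contrary to \eqref{conductor}.

So the locus where $F$ is not immersive does not dominate $Y$. Take for $B$ a small ball about a general point of $Y^\circ$.
\end{proof}

\section{Proof of the existence theorem}\label{proofs}

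\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{many fibers} and \ref{facts}\,(iv), there are maps $\nu_k\colon\PP^1\to Z_{t_k}$, with infinitely many distinct $t_k$, that satisfy the assumption of \ref{gluing}\,(i). For the known types, Lemma~\ref{ruling} lets us take them as in \ref{gluing}\,(ii). It remains to see that their areas are unbounded.

The integral $\int\nu_k^*\sigma_t$ is a section of $\Oka(2)$ that depends only on the real homology class of $\nu_k$. It vanishes at $t_k$. It does not vanish identically, since $\nu_k$ has positive degree for the Kähler form of $Z_{t_k}$. Hence the $\nu_k$ represent infinitely many integral classes in $H_2(M;\RR)$. Maps of bounded area represent only finitely many. \qed

\subsection{Proof of Corollary~\ref{flat}}
If $M$ is not flat, a finite cover of $M$ is a hyperkähler product $M_1\times M_2$ with $M_1$ irreducible \cite{Bea83}. A real section of positive area for $M_1$ and a twistor line for $M_2$ give a real section of positive area for $M$.

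Now let $M=V/G$ be flat, with $V$ a quaternionic vector space. The twistor space of $V$ is the total space of $\Oka(1)^{\oplus2n}$. Its sections form the space $V\otimes_\RR\CC$, on which $\tau$ acts by conjugation and $G$ acts by real affine maps. A real section for $M$ lifts to some $y\in V\otimes_\RR\CC$ with $\bar y=\gamma y$ for some $\gamma\in G$. Then $\gamma$ fixes the real part of $y$. Since $G$ acts freely on $V$, we get $\gamma=1$ and $y\in V$. \qed

\subsection{Proof of Theorem~\ref{k3}}
By \ref{sections} we must realize every nonzero class in $H_2(M;\ZZ/2)=\Lambda/2\Lambda$. Such a class has a primitive lift $\delta$ with $q(\delta)\ge4$. A general K3 surface with a primitive polarization of this degree contains an irreducible nodal rational curve in the class of the polarization \cite{Che99}. Thus, outside a null set of $D_\delta$, one of the classes $\pm\delta$ is represented by a holomorphic immersion of $\PP^1$.

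The map $\Pi\mapsto\Pi\cap\delta^\perp$, from positive three-spaces to positive planes in $\delta^\perp$, is equivariant for a group that is transitive on the target. So it is a submersion. For almost every $\Pi$, therefore, some twistor fiber contains such an immersed curve, and we apply \ref{gluing}\,(ii) with $B$ a point. \qed

\section{Smoothing a real chain}\label{smoothing}

\subsection{}\label{chain}
In this section we prove \ref{gluing}\,(i). We may assume that $X=Z_0$. Let $\Delta^2$ be a small bidisk with coordinates $(\epsilon_0,\epsilon_\infty)$, and let $\cC$ be the blowup of $\PP^1\times\Delta^2$ along
\[
\{t=0,\ \epsilon_0=0\}\cup\{t=\infty,\ \epsilon_\infty=0\}.
\]
The fibers of $\cC\to\Delta^2$ over $\epsilon_0\epsilon_\infty\ne0$ are projective lines. The central fiber $\cC_0$ consists of the $t$-line, which we call the \emph{handle}, and two \emph{tails} attached at $0$ and $\infty$. On the first tail we use the coordinate $\zeta=\epsilon_0/t$, so the node is at $\zeta=0$. Near this node $(t,\zeta,\epsilon_\infty)$ are coordinates on $\cC$. The formula
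\[
\rho(t,\epsilon_0,\epsilon_\infty)=(-1/\bar t,\bar\epsilon_\infty,\bar\epsilon_0)
\]
defines an antiholomorphic involution of $\cC$ that exchanges the tails.

Put $x=\nu(0)$. Define $f\colon\cC_0\to Z$ to be $t\mapsto(x,t)$ on the handle, $\nu$ on the first tail, and $\tau\nu\rho$ on the second. Then $\tau f\rho=f$. On the handle $f^*T_Z$ is $\Oka(2)\oplus\Oka(1)^{\oplus2n}$, which has no first cohomology even after a twist by $\Oka(-2)$. Hence restriction to the tails is an isomorphism
\begin{equation}\label{h1}
H^1(f^*T_Z)\cong H^1(\nu^*T_Z)\oplus H^1((\tau\nu\rho)^*T_Z).
\end{equation}

\subsection{Maps with a jump}\label{jump}
We enlarge the deformation problem until it becomes unobstructed. Put $z=1/\zeta$. Choose $r>0$ so that $\nu$ maps $\{|z|\le r\}$ into a chart $U\subseteq\CC^{2n+1}$ of $Z$. Every class in $H^1(\nu^*T_Z)$ is represented by a principal part at $z=0$. So we can choose a vector space $W$ of $\CC^{2n+1}$-valued polynomials in $1/z$ that maps isomorphically onto $H^1(\nu^*T_Z)$.

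A \emph{map with jump} $w\in W$ is a pair of holomorphic maps
\[
g\colon\{|z|>r/2\}\to Z,\qquad g'\colon\{|z|<r\}\to\CC^{2n+1}
\]
such that $g(z)\in U$ for $r/2<|z|\le r$ and $g=g'+w$ on the overlap. These pairs are the sections, over the lines $\PP^1\times\{w\}$, of a holomorphic submersion onto $\PP^1\times W$, glued from two pieces by translation by $w$. At $(\nu,0)$ the first-order obstruction in the direction $w$ is, up to sign, the class of $w$ in $H^1(\nu^*T_Z)$. By \ref{deformations}, the maps with a jump form a complex manifold $R$ near $\nu$, with
\[
\dim R=\chi(\nu^*T_Z)+\dim W=2n+1+\dim W.
\]
The jump is a holomorphic map $w\colon R\to W$, and its zero set is $\Hom(\PP^1,Z)$.

A map $\PP^1\to Z$ close to $\nu$ lies in a fiber $Z_t$ with $t$ small. Then $0=\int\nu^*\sigma_t=2it\int\nu^*\omega$, so $t=0$. By assumption, $w^{-1}(0)$ thus has dimension $2n+1$ at $\nu$. We can therefore choose a small closed complex ball $\Sigma\subseteq R$ of dimension $\dim W$, centered at $\nu$, on which $w$ vanishes only at the center.

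\subsection{The real locus}\label{real locus}
The subset $\{|z|<r\}$ of $\cC$ is the product of a disk and $\Delta^2$. So it makes sense to speak of maps from the fibers of $\cC$ with a jump $w\in W$ on this disk. Transporting the disk by $\rho$ and the chart by $\tau$, we allow a second jump $w'$, in the conjugate space $\overline W$, at the other tail. Let $H$ be the space of maps from fibers of $\cC$ with two such jumps. By \eqref{h1} and \ref{deformations}, $H$ is smooth at $f$ and $H\to\Delta^2$ is a submersion there.

The rule $h\mapsto\tau h\rho$ is an antiholomorphic involution of $H$ that fixes $f$ and exchanges the two jumps. Near $f$ its fixed locus $H_\RR$ is a real submanifold whose tangent space is a real form of $T_fH$. An equivariant linear surjection is surjective on real forms. Hence
\[
\epsilon_0\colon H_\RR\to\CC
\]
is a submersion at $f$. On $H_\RR$ we have $\epsilon_\infty=\bar\epsilon_0$, and $w'$ vanishes whenever $w$ does.

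\subsection{The degree argument}
Every element of $R$ near $\nu$ extends to a point of $H_\RR$ with $\epsilon_0=0$. Indeed, let $(x',t')\in Z$ be its value at $\zeta=0$. Map the handle onto $\ell_{x'}$ by the rotation $t\mapsto(t+t')/(1-\bar t't)$, which commutes with $t\mapsto-1/\bar t$, and define the second tail by symmetry. After shrinking $\Sigma$ we obtain a continuous map $j_0\colon\Sigma\to H_\RR$ with $j_0(\nu)=f$ and $w\circ j_0=w|_\Sigma$. Since $\epsilon_0$ is a submersion, $j_0$ is part of a continuous family
\[
j_\epsilon\colon\Sigma\to H_\RR,\qquad\epsilon_0\circ j_\epsilon=\epsilon,
\]
defined for small $\epsilon\in\CC$.

If $W\ne0$, the map $w|_\Sigma$ is holomorphic between spaces of the same dimension and has an isolated zero. Its local degree is therefore positive. So $w\circ j_\epsilon$ has a zero for every small $\epsilon$, and these zeros tend to $\nu$ as $\epsilon\to0$. If $W=0$ the same is trivially true. We obtain points $h_\epsilon\in H_\RR$ without jumps that tend to $f$.

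\subsection{Conclusion}\label{conclusion}
For $\epsilon\ne0$ the point $h_\epsilon$ is a holomorphic map $\PP^1\to Z$ with $\tau h_\epsilon\rho=h_\epsilon$. It has degree one over $\PP^1$, so its image is a real section. Away from the nodes $h_\epsilon$ converges smoothly to $f$. Hence the lower limit of the areas is at least twice the area of $\nu$.

Finally, the induced map $\RR\PP^2\to M$ is uniformly close to the composite of a pinching map $\RR\PP^2\to\cC_0/\rho=\RR\PP^2\vee\PP^1$ with the map that is constant on the first summand and equal to $\nu$ on the second. Its class is thus $\nu_*[\PP^1]$. This proves \ref{gluing}\,(i). \qed

\section{The normal bundle and the signature}\label{signature}

\subsection{}
In this section we prove \ref{gluing}\,(ii), keeping the notation of Section~\ref{smoothing}. The immersion $F$ gives an exact sequence
\[
0\to\Oka(2)\oplus\Oka^{\oplus(2n-2)}\to\nu^*T_X\to\Oka(-2)\to0,
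\]
so $h^1(\nu^*T_X)=1$. The class of the extension $0\to\nu^*T_X\to\nu^*T_Z\to\Oka\to0$ is the pullback of the Kodaira--Spencer class. By \eqref{sigma}, contraction with $\sigma$ turns the latter into a nonzero multiple of $[\omega]\in H^1(\Omega^1_X)$. As $\int\nu^*\omega\ne0$, the extension does not split. Hence $H^1(\nu^*T_Z)=0$.

Thus $\Hom(\PP^1,Z)$ is smooth of dimension $2n+1$ at $\nu$. We saw in \ref{jump} that it agrees there with $\Hom(\PP^1,X)$ as a set, so the assumption of (i) holds. Moreover $W=0$, and $H$ is simply the space of maps from the fibers of $\cC$ to $Z$.

We now vary the point of attachment. For $A\in\SU(2)$ let $f_A\in H_\RR$ be the chain built from $\nu\circ A$. Put $x_A=\nu(A(0))$, and let $e_A\in T_{x_A}X$ be the derivative of $\nu\circ A$ at $\zeta=0$. The statements of \ref{real locus} hold at every $f_A$.

\subsection{Coordinates along a twistor line}
Choose complex linear coordinates $(u_j,v_j)$, $1\le j\le n$, on $(T_xM,I)$ with
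\[
\sigma=\sum du_j\wedge dv_j,\qquad\omega=\frac i2\sum(du_j\wedge d\bar u_j+dv_j\wedge d\bar v_j).
\]
Then
\begin{equation}\label{standard}
\sigma_t=\sum(du_j+t\,d\bar v_j)\wedge(dv_j-t\,d\bar u_j).
\end{equation}
A vertical vector field along $\ell_x$ is a function $V(t)\in T_xM$. For $t\ne\infty$ it is holomorphic precisely when
\[
P_j(t)=(u_j+t\bar v_j)(V(t))\quad\text{and}\quad Q_j(t)=(v_j-t\bar u_j)(V(t))
\]
are holomorphic. Let $\widehat V(t)\in(T_xM,I)$ be the vector with coordinates $(P_j(t),Q_j(t))$. It does not depend on the choice of coordinates, and $\sigma_t(V,V')=\sigma(\widehat V,\widehat V')$. The reality condition $V(-1/\bar t)=V(t)$ reads
\begin{equation}\label{reality}
P_j=\sum_ka_{j,k}t^k,\qquad Q_j=-\sum_k(-1)^k\bar a_{j,k}t^{1-k}.
\end{equation}

\subsection{Variations of the handle}
For $h\in H$ near $f_A$, the image of the annulus $\{1/2<|t|<2\}$ contains the graph of a section $s_h$ over a neighborhood of the unit circle. Differentiating $s_h$ in $h$, we associate with each $\xi\in T_hH$ a vertical vector field $\Phi_h(\xi)$ along $s_h$. Put $T_A=\Phi_{f_A}(T_{f_A}H_\RR)$. The elements of $T_A$ satisfy \eqref{reality}.

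\begin{lemm}\label{variations}
\begin{enumerate}
\item Let $V=\Phi_{f_A}(\xi)\in T_A$. Then $\widehat V$ extends holomorphically to $\CC\setminus\{0\}$, and
\[
\widehat V(t)=\epsilon(V)\,e_A\,t^{-1}+V_0+O(t),\qquad\epsilon(V)=d\epsilon_0(\xi).
\]
In particular $\epsilon\colon T_A\to\CC$ is surjective.
\item $T_A$ contains every constant field $V$ with $\sigma(e_A,V)=0$.
\item There is a unique $c(A)\in\CC$ such that $\sigma(e_A,V_0)=c(A)\,\epsilon(V)$ for all $V\in T_A$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Complete $\epsilon_0$ to coordinates $(\epsilon_0,y)$ on $H$, centered at $f_A$. Near the first node the universal map is a holomorphic function $G(t,\zeta,y)$, where $\epsilon_0=t\zeta$. Near a point of the handle it is therefore $G(t,\epsilon_0/t,y)$. Its derivative in the direction $\xi$ is
\[
d\epsilon_0(\xi)\,t^{-1}\,\partial_\zeta G(t,0,0)+\partial_yG(t,0,0)\,dy(\xi).
\]
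This is a meromorphic section of $T_Z$ along the handle with the vertical residue $d\epsilon_0(\xi)e_A$. Away from the nodes the derivative is holomorphic. The field $V$ is its vertical component for the holomorphic splitting of $T_Z$ by the tangent bundle of the handle.

(ii) The chains built from $F(\,\cdot\,,b)\circ A'$, for $(A',b)$ near $(A,0)$, lie in $H_\RR$, and their handles are twistor lines. So $T_A$ contains the constant fields with values in the complex hyperplane $\operatorname{im}dF\subseteq T_{x_A}X$. Contracting $F^*\sigma$ with a coordinate vector field of $B$ gives a holomorphic one-form on $\PP^1$, which vanishes. Hence this hyperplane is the $\sigma$-orthogonal of $e_A$.

(iii) If $\epsilon_0\epsilon_\infty\ne0$ at $h$, the fields $\Phi_h(\xi)$ extend to global sections of the normal bundle of a section. Then $\sigma_t(\Phi_h(\xi),\Phi_h(\xi'))$ is a polynomial of degree at most $2$ in $t$. By continuity this remains true at $h=f_A$. For $V,V'\in T_A$, the coefficient of $t^{-1}$ in $\sigma(\widehat V,\widehat V')$ therefore vanishes:
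\[
\epsilon(V)\,\sigma(e_A,V'_0)=\epsilon(V')\,\sigma(e_A,V_0).
\]
Choose $V'$ with $\epsilon(V')=1$ and put $c(A)=\sigma(e_A,V'_0)$.
\end{proof}

\begin{lemm}\label{zero}
The function $c\colon\SU(2)\to\CC$ has a zero.
\end{lemm}
\begin{proof}
Locally in $A$ we can choose a continuous family $\xi_A\in T_{f_A}H_\RR$ with $d\epsilon_0(\xi_A)=1$. The vector $V_0$ belonging to $\Phi_{f_A}(\xi_A)$ is a Fourier coefficient on the unit circle. Hence $c$ is continuous.

Let $R_\theta=\operatorname{diag}(e^{i\theta},e^{-i\theta})$, which multiplies $\zeta$ by $\alpha=e^{2i\theta}$. The automorphism $(t,\epsilon_0,\epsilon_\infty)\mapsto(t,\alpha\epsilon_0,\bar\alpha\epsilon_\infty)$ of $\cC$ commutes with $\rho$. Composition with it takes $f_A$ to $f_{AR_\theta}$ and does not change the sections $s_h$. Thus $T_{AR_\theta}=T_A$. In passing from $A$ to $AR_\theta$, the vector $e_A$ is multiplied by $\alpha$, and the functional $\epsilon$ by $\alpha^{-1}$. Therefore
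\[
c(AR_\theta)=e^{4i\theta}c(A).
\]
If $c$ had no zero, it would have winding number $4$ along a loop in the simply connected space $\SU(2)$.
\end{proof}

\subsection{The limit metric}
Fix $A$ with $c(A)=0$, and choose the coordinates so that $e_A$ spans the $u_1$-axis. Let $V\in T_A$. By \ref{variations}\,(i), $P_1$ has at most a simple pole at $0$, and the other components of $\widehat V$ have none. By \ref{variations}\,(iii), $Q_1(0)=0$. With \eqref{reality} this gives
\begin{align*}
P_1&=a_1t^{-1}+\bar b_1,&Q_1&=-b_1t+\bar a_1t^2,\\
P_j&=a_j+\bar b_jt,&Q_j&=b_j-\bar a_jt\qquad(j\ge2)
\end{align*}
for some $(a,b)\in\CC^{2n}$. All $(a,b)$ with $a_1=0$ occur by \ref{variations}\,(ii), and all values of $a_1$ occur by \ref{variations}\,(i). So $(a,b)$ identifies $T_A$ with the real vector space $\CC^{2n}$. Multiplying out, we find that on $T_A$
\begin{equation}\label{limit}
\sigma_t=-(da_1+t\,d\bar b_1)\wedge(db_1-t\,d\bar a_1)+\sum_{j\ge2}(da_j+t\,d\bar b_j)\wedge(db_j-t\,d\bar a_j).
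\end{equation}
This is \eqref{standard} with the sign of the first summand reversed. It is the form of a pseudo-hyperkähler vector space of signature $(4n-4,4)$.

\subsection{Conclusion}
Choose a real subspace of $T_{f_A}H_\RR$ that $\Phi_{f_A}$ maps isomorphically onto $T_A$. Extend it to a continuous family of subspaces $L_h\subseteq T_hH_\RR$ of dimension $4n$. Let $h\in H_\RR$ be close to $f_A$ with $\epsilon_0(h)\ne0$. As in \ref{conclusion}, $h$ gives a real section with the required area and class. Let $N$ be its normal bundle. The pullback of $\sigma_t$ under $\Phi_h\colon L_h\to H^0(N)$ is a polynomial $\sigma'+2it\omega'+t^2\bar\sigma'$ close to \eqref{limit}. In particular $(\sigma'\wedge\bar\sigma')^n\ne0$.

On $L_h\otimes\CC$ the forms $\sigma'$ and $\bar\sigma'$ are pulled back from the fibers $N_0$ and $N_\infty$, respectively. Hence $L_h\otimes\CC\to N_0\oplus N_\infty$ is an isomorphism, and $H^0(N)\to N_0\oplus N_\infty$ is surjective. So every line bundle summand of $N$ has degree at least one. Since $\deg N=2n$, we get $N\cong\Oka(1)^{\oplus2n}$. Now $\Phi_h$ identifies $L_h$ with the real part of $H^0(N)$. A pseudo-hyperkähler metric depends continuously on its three Kähler forms, so the section has signature $(4n-4,4)$. This proves \ref{gluing}\,(ii). \qed

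\end{document}
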